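\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Nc}{\mathcal N}
\newcommand{\gf}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
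\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{Adelic monodromy groups of Kloosterman sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral $\ell$-adic geometric monodromy group of the Kloosterman sheaf of rank $n$ in odd characteristic $p$, for all pairs $(p,\ell)$ outside an explicit finite set depending on $n$. It is a full symplectic or special unitary group when $\ell\nmid n$, and an explicit congruence subgroup when $\ell\mid n$. The adelic monodromy group is always the product of the $\ell$-adic ones, and its level is bounded independently of $p$. If $n$ is not a prime power and $p$ is large, the level is exactly $n^2$ for $n$ odd and $\operatorname{lcm}(8,n)$ for $n$ even. This extends a theorem of Perret-Gentil, which concerns one place above a prime $\ell$ that is large in terms of $n$.
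\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kloosterman sheaves}
Throughout, $p$ is an odd prime, $k=\overline\F_p$, $\ell\ne p$ is a prime, and $n\ge2$. Fix a nontrivial additive character $\psi$ of $\F_p$. Deligne \cite{De} showed that the sums
\[
\Kl_n(x)=(-1)^{n-1}\sum_{\substack{x_1,\dots,x_n\in\F_q^\times\\ x_1\cdots x_n=x}}\psi\big(\tr_{\F_q/\F_p}(x_1+\dots+x_n)\big)\qquad(x\in\F_q^\times)
\]
are the Frobenius traces of a lisse $\ell$-adic sheaf of rank $n$ on $\Gm$. We view it as a representation of $\pi=\pi_1(\Gm/k)$. We write $I_0$ and $I$ for inertia groups at $0$ and $\infty$, and $P\le I$ for the wild inertia group.

Katz \cite[Chapter 11]{K1} proved that the Zariski closure of the image of $\pi$ is $\SL_n$ for $n$ odd and $\Sp_n$ for $n$ even, and raised the question of the image itself. That image is the subject of this paper.

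\subsection{The integral structure}\label{ss:integral}
Let $E\subset\Q(\zeta_p)$ be the fixed field of $\{e\in\F_p^\times:e^n=1\}$. It is the field generated by the Kloosterman sums \cite{Fi}. We treat all its places above $\ell$ together, by putting $\Oc=\Oc_E\otimes\Z_\ell$. The sheaf is given by a representation $\rho$ of $\pi$ on a free $\Oc$-module $V$ of rank $n$. It has determinant $1$ and preserves a perfect form, which is alternating for $n$ even and Hermitian for $n$ odd (see Section \ref{ss:katz}). Thus
\[
\Gamma_\ell:=\rho(\pi)\ \le\ G_\ell:=\begin{cases}\Sp(V)&n\text{ even},\\ \SU(V)&n\text{ odd}.\end{cases}
\]
For $n$ odd, the factor of $G_\ell$ at a place of $E\cap\mathbb R$ that splits in $E$ is a special linear group. For $\Theta\le G_\ell$, we write $\Theta(N)$ for the subgroup of elements congruent to $1$ modulo $N$. A bar denotes reduction modulo $\ell$.

Let $\F=\overline\F_\ell$, let $R$ be its ring of Witt vectors, and put
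\[
n=dm,\quad d=\ell^a,\quad \ell\nmid m,\qquad B=\{b\in k^\times: b^d\in(\F_p^\times)^n\}.
\]
The groups $\mu_N$ of roots of unity are taken in $k$. The local monodromy at $\infty$ gives a decomposition
\begin{equation}\label{eq:blocks}
V\otimes_{\Z_\ell}R=\bigoplus_{b\in B}V_b
\end{equation}
into free modules of rank $m$, which $I$ permutes through the action of $\mu_d$ on $B$ (see Section \ref{ss:blocks}). The form on $V$ induces an $R$-bilinear form $\langle\,,\rangle$ that pairs $V_b$ with $V_{(-1)^mb}$. Every $g\in\End_\Oc(V)$ has blocks $g_{b,b'}\colon V_{b'}\to V_b$, which vanish unless $b/b'\in\mu_d$.

\subsection{The $\ell$-adic groups}
We describe $\Gamma_\ell$ in terms of the local group $\rho(I)$, which is known explicitly: see \cite{FW} for $p\nmid n$ and \cite{Ga} for $p\mid n$.

\begin{theorem}\label{thm:main}
Suppose that $m\ge2$ and that
\begin{gather}
\max(p,\ell)>2m+1,\label{eq:H1}\\
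p\nmid\ell^n-1\quad\text{if }\ell\mid n\text{ and }\ell m=6.\label{eq:H2}
\end{gather}
Then $\Gamma_\ell=K\cdot\rho(I)$, where $K$ is the group of all $g\in G_\ell$ satisfying the following conditions.
\begin{enumerate}
\item[(a)] $g_{b,b'}\equiv0\pmod{\ord(b/b')}$ whenever $b/b'\in\mu_d$.
\item[(b)] If $n$ is odd: $\det(g_{b,b'})_{b,b'\in D}\equiv1\pmod{\ell^{2i+2}}$ for $0\le i<a$ and every coset $D\subset B$ of $\mu_{\ell^i}$.
\item[(c)] If $n$ is even and $\ell=2$: for every $b$, the element $g$ preserves the quadratic form $Q_b(v)=\langle v_b,v_{-b}\rangle$ modulo $4$, and $\det g_{b,b}\equiv1\pmod 8$.
\end{enumerate}
In particular, $\Gamma_\ell=G_\ell$ whenever $\ell\nmid n$ and $\max(p,\ell)>2n+1$.
\end{theorem}

When $n=\ell^a$, the $V_b$ are lines and further congruences can appear. Choose $w\in\rho(I)$ that permutes these lines through a generator of $\mu_n$. Let
\[
\Jc=\{X\in\ell\End_\Oc(V): X_{b,b'}\equiv0\ (\mathrm{mod}\ \ord(b/b'))\text{ whenever }b/b'\in\mu_n\}.
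\]
Let $\Nc\subset\Jc$ be the additive group generated by $\ell\Jc$ and the $\rho(P)$-conjugates of
\[
Z=w^n-1-(w-1)^n.
\]

\begin{theorem}\label{thm:pp}
Let $n=\ell^a$. Suppose that
\begin{equation}\label{eq:H3}
(\xi,\xi')\mapsto\frac{\xi-1}{\xi'-1}\ \text{ is injective on pairs of distinct elements of }\mu_n\setminus\{1\}.
\end{equation}
This holds if $n\le3$ or $p>6^{\varphi(n)}$. Then $\Gamma_\ell$ is topologically generated by $w$ and the conjugates of $\rho(P)$ under the group $\widetilde K=G_\ell\cap(1+\Nc)$. It contains $G_\ell(\ell^2n^2)$.
\end{theorem}

\subsection{The adelic group}
The \emph{level} is the least integer $N\ge1$ prime to $p$ such that $\Gamma_\ell\supset G_\ell(N)$ for all $\ell\ne p$.

\begin{theorem}\label{thm:adelic}
Let $n\ge2$.
\begin{enumerate}
\item For every odd $p$, the image of $\pi$ in $\prod_{\ell\ne p}G_\ell$ is $\prod_{\ell\ne p}\Gamma_\ell$.
\item This image is open, and its level is bounded in terms of $n$ alone.
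\item Suppose that $n$ is not a prime power, that $p>2n+1$, and that \eqref{eq:H2} holds for $\ell=2,3$. Then the level is exactly $n^2$ if $n$ is odd, and $\operatorname{lcm}(8,n)$ if $n$ is even.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:H2} is empty unless $n$ has the form $2\cdot3^a$ or $3\cdot2^a$.

\begin{example}\label{ex:two}
For $n=2$ and $p\ge7$, the adelic group is the full preimage of a subgroup of order $2^{p+1}p$ of $\SL_2(\Oc_E/4)$.
\end{example}

For a given $n$, Theorems \ref{thm:main} and \ref{thm:pp} leave out finitely many pairs $(p,\ell)$. We have no closed formula for these, and for that reason the bound in Theorem \ref{thm:adelic}(2) is not explicit. However, the last result recovers $\Gamma_\ell$ from data modulo $\ell$ in every case. Let $u$ be a topological generator of $\rho(I_0)$; it is unipotent.

\begin{theorem}\label{thm:minimal}
Let $\Theta\le\GL_\Oc(V)$ be a closed subgroup with $\overline\Theta\supset\overline\Gamma_\ell$. If $\Theta$ contains a unipotent element congruent to $u$ modulo $\ell$, then $\Theta$ contains a conjugate of $\Gamma_\ell$. Thus, up to conjugacy, $\Gamma_\ell$ is the smallest closed subgroup with these two properties.
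\end{theorem}

\begin{remark}
Suppose that $\Gamma_\ell=G_\ell$, and let $\lambda\mid\ell$ be a place with $q^{(n-1)/2}\in E_\lambda$. The sheaf over $\F_q$, normalized to have weight $0$, still has trivial determinant and is dual to its complex conjugate. Its arithmetic and geometric integral monodromy groups at $\lambda$ are therefore equal.
\end{remark}

\section{Earlier results}

\subsection{Large $\ell$ for a fixed characteristic}
Results of Gabber \cite[Chapter 12]{K1} and Nori \cite{No} give maximal monodromy when $\ell$ exceeds a bound depending on $n$ and $p$. For general compatible systems, there is the theorem of Larsen \cite{La} for a set of primes of density one, and, for systems coming from geometry, that of Cadoret--Hui--Tamagawa \cite{CHT} for all large primes. B\"ockle--Gajda--Petersen \cite{BGP} prove that the different $\ell$ become independent on a finite cover. These results are not uniform in $p$ and do not identify the group at any given prime.

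\subsection{The theorem of Perret-Gentil}
The closest work is \cite{PG}. It treats one place $\lambda\mid\ell$, with $\ell$ larger than an unspecified constant depending only on $n$. It assumes that $n$ is coprime to $p$ and to the residue degree of $\lambda$, and in some cases that $\ell\equiv1\pmod 4$. For $n=2$ and places of degree one, it also deduces the result for odd $\ell$ from work of Hall \cite{Ha}.

The last sentence of Theorem \ref{thm:main} removes the coprimality and congruence conditions and makes the constant $2n+1$. For $p>2n+1$ it needs no lower bound on $\ell$. Most of our work concerns the primes $\ell\mid n$, where the group is of a different nature.

One case of the statement in \cite{PG} needs amending. If $n$ is odd and $\ell$ has even order modulo $p$, then $\lambda$ is fixed by complex conjugation, and the group is special unitary rather than special linear.

\subsection{Borrowed methods}
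Modulo $\ell$, we follow \cite{PG} in combining the classification of finite simple groups with a theorem of Suprunenko. The use of Swan conductors to exclude induced and tensor structures is due to Katz and Katz--Tiep \cite{K2,KT}. The congruence filtration and the use of inertia to separate different primes go back to Serre \cite{Se1,Se2}. Theorem \ref{thm:minimal} rests on an infinitesimal form of Katz's rigidity theorem \cite[8.7.1]{K1}.

\section{Strategy and the monodromy modulo $\ell$}

From now on we write $G=G_\ell$ and $\Gamma=\Gamma_\ell$.

\subsection{The congruence filtration}
Let $\gf$ be the Lie algebra of $G$ over $\Z_\ell$, tensored with $\F$. It is a product of copies of $\mathfrak{sp}_n$ or $\mathfrak{sl}_n$. For a closed subgroup $\Theta\le G$ and $j\ge1$, the map $g\mapsto(g-1)/\ell^j$ identifies
\[
L_j(\Theta)=\big(\Theta(\ell^j)/\Theta(\ell^{j+1})\big)\otimes_{\F_\ell}\F
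\]
with a $\overline\Theta$-submodule of $\gf$. Taking commutators and $\ell$th powers gives
\begin{equation}\label{eq:filt}
[L_i,L_j]\subset L_{i+j},\qquad L_j\subset L_{j+1}\ \text{ unless }(\ell,j)=(2,1).
\end{equation}
Two nested closed subgroups with the same reduction and the same spaces $L_j$ are equal.

\subsection{Rank prime to $\ell$}
For $b\in k^\times$, let $W_b$ be the representation of $\pi$ over $\F$ given by the Kloosterman sheaf of rank $m$, pulled back by $x\mapsto bx$. Put $\eps=(-1)^m$, and let $C\le\F_p^\times$ be generated by $\ell^m$ and $\eps$. Let $f$ be the order of $C/\{1,\eps\}$, and put $r=\ell^f$.

\begin{theorem}\label{thm:residual}
Suppose that $m\ge2$, $\ell\nmid m$ and $\max(p,\ell)>2m+1$. Then the image $H_b$ of $\pi$ in $\GL(W_b)$ is quasisimple, and it is the following group in its natural representation:
\[
H_b=\begin{cases}\Sp_m(r)&m\text{ even},\\ \SL_m(r)&m\text{ odd},\ r^m\equiv1\pmod p,\\ \SU_m(r)&m\text{ odd},\ r^m\equiv-1\pmod p.\end{cases}
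\]
If $b_1,\dots,b_s$ are distinct modulo $C$, then $\pi$ maps onto $H_{b_1}\times\dots\times H_{b_s}$.
\end{theorem}

The proof is postponed to Section \ref{s:residual}.

\subsection{Outline}
When $\ell\mid n$, a congruence for Kloosterman sums shows that $\bar\rho$ is induced from rank $m$, and it gives the exact divisibility of each block of $\rho$. The remaining conditions defining $K$ hold because certain characters and cocycles are too mildly ramified to be nontrivial. To see that there are no others, we regard the leading term of each off-diagonal block as a cocycle. It does not come from the finite groups of Theorem \ref{thm:residual}, so it contributes to some $L_j$. Commutators then supply the rest.

\section{Local monodromy and congruences}

Let $t\colon\pi\to\Z_\ell$ be the surjection given by the Kummer covers of $\ell$-power degree. It is surjective on $I_0$ and on $I$. Fix $\gamma\in I_0$ with $t(\gamma)=1$, and put
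\[
u=\rho(\gamma),\qquad \Delta=\rho(\ker t),\qquad \pi_d=t^{-1}(d\Z_\ell).
\]
Then $\Gamma=\Delta\cdot\rho(I)$. The group $\pi_d$ is the fundamental group of the source of the cover $[d]\colon\Gm\to\Gm$, $y\mapsto y^d$. Swan conductors and breaks are always taken at $\infty$.

\subsection{Results of Katz}\label{ss:katz}
For $\nu\ge1$ and $c\in k^\times$, let $\Kc_{\nu,c}$ be the Kloosterman sheaf of rank $\nu$ with coefficients in $R$, pulled back by $x\mapsto cx$.

\begin{proposition}\label{prop:katz}
\leavevmode
\begin{enumerate}
\item The group $I_0$ acts on $\Kc_{\nu,c}$ through $t$. The element $\gamma$ is unipotent with a single Jordan block, also modulo $\ell$.
\item All breaks equal $1/\nu$. The restriction to $P$ is a sum of pairwise nonisomorphic irreducible representations, cyclically permuted by $I$, whose number is the prime-to-$p$ part of $\nu$. The same holds modulo $\ell$.
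\item The determinant is trivial if $\nu\ge2$. The dual is $\Kc_{\nu,(-1)^\nu c}$, and the pairing is alternating if $\nu$ is even. Replacing $\psi$ by $\psi^e$ replaces $c$ by $e^\nu c$.
\item The reductions $\overline\Kc_{\nu,c}$ $(c\in k^\times)$ are irreducible and pairwise nonisomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1)--(3), see \cite[1.14, 4.1, 4.2.1, 7.4, 12.3]{K1}. Irreducibility follows from (2). If a reduction is invariant under translation by an element of order $e$, then it descends along the tame cyclic cover $x\mapsto x^e$. So $e$ divides its Swan conductor, which is $1$.
\end{proof}

By (3), the traces of $\pi$ lie in $\Oc$. A residually absolutely irreducible representation over a complete local ring with finite residue field is determined by its traces and descends to any complete local subring containing them \cite{Ca}. This gives $V$, with
\[
V\otimes_{\Z_\ell}R=\bigoplus_{c\in(\F_p^\times)^n}\Kc_{n,c},
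\]
and an isomorphism between the dual of $V$ and its complex conjugate. For $n$ even the resulting form is alternating. For $n$ odd it can be scaled by a unit to be Hermitian, by Hilbert's Theorem 90, since $\ell$ is unramified in $E$. We obtain $\langle\,,\rangle$ by taking its trace to $\Z_\ell$ and extending scalars. We write $X^*$ for the adjoint of $X$.

\subsection{Consequences of the Euler--Poincar\'e formula}

\begin{lemma}\label{lem:EP}
Let $M$ be a finite-dimensional continuous representation of $\pi$ over $\F_\ell$ or $\F$ on which $I_0$ acts through $t$. Then $H^2(\pi,M)=0$, the map $H^1(\pi,M)\to H^1(I_0,M)$ is onto, and
\[
\dim M^{I_0}=\dim H^1(I_0,M)\le\dim H^1(\pi,M)=\dim M^\pi+\Swan(M).
\]
\end{lemma}

\begin{proof}
Affine curves over $k$ have cohomological dimension $1$. This gives the first assertion. It also gives the second, because the cokernel embeds in $H^2(\A^1,j_*M)$, where $j\colon\Gm\to\A^1$ is the inclusion. Finally, $H^1(I_0,M)=M/(\gamma-1)M$, and the last equality is the Euler--Poincar\'e formula.
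\end{proof}

\begin{lemma}\label{lem:normal}
\leavevmode
\begin{enumerate}
\item The conjugates of $u$ generate $\Gamma$ topologically.
\item The conjugates of $\rho(P)$ generate $\Delta$ topologically.
\item If $m\ge2$, every continuous homomorphism from $\rho(\pi_d)$ to a finite abelian group is trivial on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a finite quotient of $\Gamma$ in which $u$ is trivial. Lemma \ref{lem:EP} for $\F[Q]$ gives $|Q|\le1+(|Q|-1)/n$, so $Q=1$. This proves (1).

The tame fundamental group of $\Gm$ is procyclic and generated by $I_0$, and $\rho(I_0)$ is a pro-$\ell$ group. This proves (2).

A character of $\rho(\pi_d)$ has break at most $d/n<1$ on the cover $[d]$. It is therefore tame, and (3) follows in the same way.
\end{proof}

\subsection{The blocks}\label{ss:blocks}
Let $o(s)$ denote the order of $s$ in $\Z/d$.

\begin{lemma}\label{lem:cong}
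We have $\tr\rho(g)\equiv0\pmod{o(t(g))}$ for all $g\in\pi$. Moreover $\overline\Kc_{n,c}\cong[d]_*W_b$ whenever $b^d=d^nc$.
\end{lemma}

\begin{proof}
Take $\F_q\supset\mu_d$. Let $\Z/d$ permute the $n$ variables freely in the sum $\Kl_n(x)$. If a term has an orbit of size $e$, then $x$ is a $(d/e)$th power. Hence $e$ is a multiple of the order of $x$ in $\F_q^\times/(\F_q^\times)^d$, which is the order of the Frobenius at $x$ in the Galois group of $[d]$. The first claim follows from Chebotarev's theorem.

Keeping only the fixed terms gives
\[
\Kl_n(x)\equiv\sum_{y^d=x}\Kl_m(d^my)\pmod\ell.
\]
So the two sheaves in the second claim have the same traces. They have the same rank and the first is irreducible, so they are isomorphic by linear independence of characters.
\end{proof}

Group the $P$-constituents of $\Kc_{n,c}$ into their $d$ orbits under $I\cap\pi_d$. By Lemma \ref{lem:cong}, the resulting summands reduce to the $\pi_d$-modules $W_b$ with $b^d=d^nc$. We call them $V_b$; this is \eqref{eq:blocks}. There is a generator $\zeta$ of $\mu_d$ such that $h\in I$ maps $V_b$ to $V_{b\zeta^{t(h)}}$. By Proposition \ref{prop:katz}(2),(3), the form pairs $V_b$ with $V_{\eps b}$ and with no other block.

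For $s\in\Z/d$, let $\Ec_s$ be the $\Oc$-span of the $\rho(h)$ with $h\in I$ and $t(h)\equiv s$. Since $I$ acts irreducibly on each $\overline\Kc_{n,c}$, Burnside's theorem and Nakayama's lemma give
\[
\End_\Oc(V)=\bigoplus_s\Ec_s,\qquad \Ec_s\otimes R=\bigoplus_b\Hom(V_b,V_{b\zeta^s}).
\]
For $g\in\pi$, write $\rho(g)=\sum_s\rho(g)_s$ with $\rho(g)_s\in\Ec_{t(g)+s}$.

\begin{proposition}\label{prop:depth}
\leavevmode
\begin{enumerate}
\item The component $\rho(g)_s$ is divisible by $o(s)$.
\item Let $s\ne0$ and $\eta^2=0$. The formula $\rho_s(g)=\bar\rho(g)+\eta\,\overline{\rho(g)_s/o(s)}$ defines a representation of $\pi$ on each $\overline\Kc_{n,c}\otimes\F[\eta]$, and
\begin{equation}\label{eq:charpoly}
\det(1-T\rho_s(\gamma))=(1-T)^n+\eta\sum_{i\equiv-s\ (d)}\frac1{o(s)}\binom ni(-T)^i.
\end{equation}
\item If $b/b'\in\mu_d$ has order $\ell^j>1$, then some $g\in\Delta$ has $g_{b,b'}\not\equiv0\pmod{\ell^{j+1}}$.
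\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $h\in I$ and $t(h)\equiv-t(g)-s$, then $\tr(\rho(g)_s\rho(h))=\tr\rho(gh)$ is divisible by $o(s)$. The trace pairing between $\Ec_{t(g)+s}$ and $\Ec_{-t(g)-s}$ is perfect, whence the claim.

(2) Write $\Kc_{n,c}=\bigoplus_iV_{b\zeta^i}$. Over $R[z]/(z^d-1)$, let $D$ act on $V_{b\zeta^i}$ by $z^i$. By (1), the representation
\[
g\mapsto z^{-t(g)}D\rho(g)D^{-1}=\sum_e\rho(g)_ez^e
\]
has entries in the subring $\bigoplus_eo(e)z^eR$. For nonzero $e,e'\in\Z/d$, the product $o(e)o(e')$ is divisible by $\ell\,o(e+e')$. Hence $\sum\alpha_eo(e)z^e\mapsto\bar\alpha_0+\bar\alpha_s\eta$ is a ring homomorphism. It carries this representation to $\rho_s$, and it carries $(1-z^{-1}T)^n$ to \eqref{eq:charpoly}.

(3) Let $b/b'=\zeta^s$ and suppose that no such $g$ exists. Conjugating by $\rho(I)$ and using $\Gamma=\Delta\rho(I)$, we find that $\rho_s=\bar\rho$ on the summand containing $V_b$. But
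\begin{equation}\label{eq:binom}
v_\ell\binom ni=a-v_\ell(i)=v_\ell(o(i))\qquad(0<i<d),
\end{equation}
so the coefficient of $\eta$ in \eqref{eq:charpoly} is nonzero. This is a contradiction.
\end{proof}

\section{Deduction of Theorem \ref{thm:main} from Theorem \ref{thm:residual}}\label{s:main}

We keep the hypotheses of Theorem \ref{thm:main} and prove that $\Delta=K$.

\subsection{The inclusion $\Delta\subset K$}
Condition (a) defines a closed subgroup of $G$, which contains $\rho(\pi_d)$ by Proposition \ref{prop:depth}(1). On this subgroup, the blocks joining different cosets of $\mu_{\ell^i}$ are divisible by $\ell^{i+1}$. So the minors in (b) are multiplicative modulo $\ell^{2i+2}$, and they are trivial on $\Delta$ by Lemma \ref{lem:normal}(3).

For the rest of this subsection, let $\ell=2$ and let $n$ be even.

\begin{lemma}\label{lem:quad}
The group $\rho(\pi_d)$ preserves each $Q_b$ modulo $4$.
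\end{lemma}

\begin{proof}
Fix a summand $U=\overline\Kc_{n,c}$ and put $s=d/2$. Since $s=-s$, we have $\rho_s(g)^*=\rho_s(g^{-1})$, so $\rho_s$ is symplectic. Let $Q$ be the sum of the $\overline Q_b$ over the pairs $\{b,-b\}$ occurring in $U$. It is preserved by $\bar\rho$, and its polar form is the symplectic form. Therefore
\[
Q(\rho_s(g)v)-Q(v)=\eta\,\lambda_g(\bar v)^2\qquad(v\in U\otimes\F[\eta]),
\]
where $\bar v$ is the image of $v$ in $U$ and $\lambda_g$ is a linear form on $U$. These forms satisfy the cocycle relation $\lambda_{gh}=\lambda_g\circ\bar\rho(h)+\lambda_h$.

From $(1+T)^n\equiv(1+T^{d/2})^{2m}\pmod4$ we get
\[
\sum_{i\equiv s\ (d)}\binom ni\equiv2^{2m-1}\equiv0\pmod 4.
\]
So $\det(1-\rho_s(\gamma))=0$ by \eqref{eq:charpoly}. As $1-\bar u$ has corank one on $U$, the element $\rho_s(\gamma)$ fixes a lift of a vector $v_0$ spanning $U^{I_0}$. Hence $\lambda_\gamma(v_0)=0$.

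Let $\pi$ act on $M=U\oplus\F$ by $g(v,x)=(gv,x+\lambda_g(v))$. Then $M^{I_0}$ has dimension $2$, and so does $(M^\vee)^{I_0}$, while $\Swan(M^\vee)=1$. By Lemma \ref{lem:EP}, $M^\vee$ has a nonzero invariant. Thus $M$ splits and $\lambda$ is a coboundary. It vanishes on $P$, which has no invariants in $U^\vee$, so $\lambda=0$.

For $g\in\rho(\pi_d)$ and $v\in V_{\pm b}$, this says that $Q_b(gv)\equiv0\pmod4$. For arbitrary $v$, condition (a) gives
\[
Q_b(gv)\equiv Q_b(v)+Q_b(gv_b)+Q_b(gv_{-b})\equiv Q_b(v)\pmod4.\qedhere
\]
\end{proof}

Now let $g,h\in G$ satisfy (a) and preserve all $Q_b$ modulo $4$. In dual bases of $V_b$ and $V_{-b}$, write
\[
g_{b,b}^{-1}g_{b,-b}=2X,\qquad h_{-b,b}h_{b,b}^{-1}=2Y.
\]
The matrix $Y$ is symmetric modulo $8$ because $hV_b$ is isotropic, and its diagonal is even because $Q_b$ vanishes modulo $4$ on $hV_b$. The same argument for $g^{-1}V_{-b}=g^*V_{-b}$ applies to $X$. Hence $\tr XY\equiv2\beta_b(g,h)\pmod4$, where $\beta_b(g,h)=\sum_{i<j}X_{ij}Y_{ij}$. Since $(gh)_{b,b}\equiv g_{b,b}(1+4XY)h_{b,b}\pmod{16}$, we obtain
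\begin{equation}\label{eq:det16}
\det(gh)_{b,b}\equiv\det g_{b,b}\,\det h_{b,b}\,\big(1+8\beta_b(g,h)\big)\pmod{16}.
\end{equation}
So $\det g_{b,b}$ is multiplicative modulo $8$, and it is trivial on $\Delta$ by Lemma \ref{lem:normal}(3).

In all cases, then, $K$ is a closed subgroup containing $\Delta$.

\subsection{The reduction and the graded pieces of $K$}
By Theorem \ref{thm:residual}, the group $\pi_d$ maps onto $H=\prod_{b\in B/C}H_b$. So does $\ker t$, since $H$ is perfect.

An element of $\overline K$ is block diagonal, with blocks of determinant $1$. It preserves the form and commutes with the semilinear Frobenius $\sigma$ of $V\otimes\F$, which maps $W_b$ to $W_{\ell^mb}$. It is therefore determined by its blocks at representatives of $B/C$. Each of these lies in the classical group defined by $\sigma^f$ and the form, and that group is $H_b$. Thus $\overline\Delta=\overline K=H$.

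The adjoint exchanges the positions $(b,b')$ and $(\eps b',\eps b)$. So $\gf$ is the direct sum of the following $H$-modules.
\begin{itemize}
\item The diagonal pieces $\mathfrak s_b=\mathfrak s_{\eps b}$, isomorphic to $\mathfrak{sp}(W_b)$ for $m$ even and to $\mathfrak{sl}(W_b)$ for $m$ odd.
\item The space $\mathfrak z$ of elements that are scalar on each $W_b$. It is zero for $m$ even.
\item The pieces $M_{b,b'}=M_{\eps b',\eps b}\cong W_b\otimes W_{\eps b'}$ at position $(b,b')$, for $b/b'\in\mu_d\setminus\{1,\eps\}$. We say that $M_{b,b'}$ has \emph{depth} $j$ if $b/b'$ has order $\ell^j$.
\item If $\ell=2$ and $n$ is even, the pieces $S_b$ at position $(b,-b)$. Here $S_b$ is the space of symmetric bilinear forms on $W_{-b}$. The alternating forms make up a submodule $A_b\cong\bigwedge^2W_b$, to which we assign depth $1$. The quotient is the Frobenius twist $W_b^{(2)}$.
\end{itemize}
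Recall that $\ell\nmid m$. By Steinberg's tensor product theorem \cite{St}, the modules $\mathfrak s_b$, $M_{b,b'}$ and $A_b$ are irreducible, nontrivial, and pairwise nonisomorphic, apart from the equalities just listed.

Let $\kf_j$ be the sum of all the $\mathfrak s_b$, all the $M_{b,b'}$ of depth at most $j$, and the following terms.
\begin{itemize}
\item If $n$ is odd: the elements of $\mathfrak z$ with trace zero on every coset of $\mu_{\ell^i}$, where $i=\min(a,\lfloor j/2\rfloor)$.
\item If $\ell=2$ and $n$ is even: the $A_b$ for $j=1$; the $S_b$ for $j=2$; the $S_b$ and $\mathfrak z$ for $j\ge3$.
\end{itemize}
Conditions (a)--(c) give $L_j(K)\subset\kf_j$. Writing $L_j=L_j(\Delta)$, it remains to prove that
\begin{equation}\label{eq:goal}
L_j=\kf_j\qquad(j\ge1).
\end{equation}

\subsection{A vanishing lemma}
This is the only place where \eqref{eq:H2} is used.

\begin{lemma}\label{lem:H1}
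If $M$ is one of the modules $M_{b,b'}$ or $A_b$, then $H^1(H,M)=0$.
\end{lemma}

\begin{proof}
The K\"unneth formula settles $M_{b,b'}$ when $b'\notin bC$. In the other cases it lets us replace $H$ by $H_b$.

We use an argument of Alperin--Gorenstein \cite{AG}. Let $T\le H_b$ be abelian of order prime to $\ell$. A cocycle can be normalized to vanish on $T$. If $T'\le T$ and $M^{T'}=0$, then it vanishes on the centralizer of $T'$, since its values there are fixed by $T'$. It therefore suffices that such centralizers generate $H_b$.

For $m$ odd, let $T$ be the diagonal subgroup, in an orthonormal basis in the unitary case. Its entries are the $N$th roots of unity, with $N=r-1$ for $\SL_m$ and $N=r+1$ for $\SU_m$. For a set $J$ of coordinates, let $T_J$ be the subgroup on which these coordinates are equal. The centralizers of the $T_J$ with $|J|=2$ generate $H_b$ if $r>2$, and those with $|J|=3$ generate $\SU_m(2)$. (In the unitary case, the subgroups $\SU_{|J|}(r)$ together move every unit vector to the first basis vector, and one argues by induction.) We will use the following observation.
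\begin{itemize}
\item[$(*)$] Suppose that $m\ge|J|+3$ and that a character $\prod x_i^{n_i}$ with at most two nonzero exponents is trivial on $T_J$. Then $N\mid\sum n_i$.
\end{itemize}
Indeed, on diagonal matrices whose coordinates in $J$ are equal, the character is a power of the determinant. That power is trivial because some exponent outside $J$ is zero.

\emph{The modules $A_b$.} Here $\ell=2$, $m$ and $N$ are odd, and the weights are the $x_ix_j$ with $i\neq j$. If $r>2$ and $m\ge5$, apply $(*)$. If $r>2$ and $m=3$, the weights on $T_J=\{(x,x,x^{-2})\}$ are $x^2$ and $x^{-1}$, which are nontrivial. If $r=2$, then $p\mid2^m\mp1$ and $p>2m+1$. So $H_b$ is $\SU_m(2)$ with $m\ge7$ or $\SL_m(2)$ with $m\ge5$. In the first case, apply $(*)$ with $|J|=3$. In the second, $H^1(\SL_m(2),\bigwedge^2\F_2^m)=0$ for $m\ge5$ by \cite{Be}.

\emph{The modules $M_{b,b'}$ with $b'\in bC$.} Write $b'/b=e^m$ with $e=\pm\ell^i$ and $0<i<f$. Then $W_{b'}$ is $W_b^{(\ell^i)}$ or its dual, according to the sign. The element $b'/b$ has nontrivial $\ell$-power order in $C/\{1,\eps\}$, so $\ell\mid f$ and $r\ge\ell^\ell$. If $\ell=2$, then $C$ has an element of order $4$. In that case $-1$ is a power of $\ell^m$ and $H_b$ is unitary.

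If $m$ is odd, the weights are the $x_hx_j^{-e}$. We have $0<|1-e|<N$, so $(*)$ applies when $m\ge5$. When $m=3$, the exponents of the weights on $T_J$ are
\[
1-e,\quad 1+2e,\quad -2-e,\quad -2+2e.
\]
For odd $\ell$ they are nonzero and smaller than $N$ in absolute value. For $\ell=2$, one of them is divisible by $N=r+1$ only if $e=-2$ or $e=r/2$. Then $(b'/b)^{\pm1}=-8$ lies in $\mu_d$, so $p\mid2^n-1$, contrary to \eqref{eq:H2}.

If $m\ge4$ is even, let $T$ be the split torus and let $\alpha$ generate $\F_r^\times$. An element of $T$ whose eigenvalues are all $\alpha^{\pm1}$ has eigenvalues $\alpha^{\pm1\pm\ell^i}\ne1$ on $M$. The centralizers of these elements contain all short root subgroups, which generate $H_b$ because $\ell$ is odd.

If $m=2$, restriction to a Borel subgroup is injective on $H^1$. As in \cite{CPS}, the cohomology therefore vanishes unless a weight of $M$ is a Frobenius twist of the root, that is, unless
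\[
\pm1\pm\ell^i\equiv2\ell^h\pmod{r-1}\quad\text{for some }0\le h<f.
\]
Equality of the two integers forces $\ell^i=3$. Their difference is at most $3\ell^{f-1}+1$ in absolute value, and it is a nonzero multiple of $r-1$ only if $\ell=3$ and $h=i=f-1$. In both cases $b'/b=9^{\pm1}$, so $p\mid3^n-1$, contrary to \eqref{eq:H2}.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:diag}
The space $L_1$ contains every $\mathfrak s_b$.
\end{lemma}

\begin{proof}
Let $e$ be the least power of $\ell$ with $e\ge n$, and put $Y=\bar u^{e/\ell}-1$. Since $(u-1)^e=0$, the binomial theorem gives $u^e\equiv1+\ell Y'\pmod{\ell^2}$, where $Y'$ is $Y$ times a unit of $\F_\ell[Y]$.

As $m\ge2$, we have $d\mid e/\ell$, so $Y$ is block diagonal. It is nonzero on each $\overline\Kc_{n,c}$ because $e/\ell<n$. It commutes with $\bar u$, so it is nonzero on each $W_b$. Being nilpotent, $Y'$ therefore lies in $\bigoplus\mathfrak s_b$ and has no zero component. The commutators of $\Delta$ with $u^e$ lie in $\Delta$, so $L_1$ contains $hY'h^{-1}-Y'$ for all $h\in H$. The $\mathfrak s_b$ are distinct nontrivial irreducible modules, and the lemma follows.
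\end{proof}

\begin{lemma}\label{lem:offdiag}
If $M$ is a module $M_{b,b'}$ or $A_b$ of depth $j$, then $M\subset L_j$.
\end{lemma}

\begin{proof}
Put $b'=-b$ in the second case. By (a) and (c), the map
\[
c(g)=\ell^{-j}g_{b,b'}g_{b',b'}^{-1}\bmod\ell
\]
is a cocycle $\Delta\to M$. It is nonzero by Proposition \ref{prop:depth}(3). It vanishes on $\rho(P)$, and $M^P=0$ by Proposition \ref{prop:katz}(2), so it is not a coboundary. By Lemma \ref{lem:H1}, it does not factor through $H$.

Its restriction to $\Delta(\ell)$ is thus a nonzero equivariant homomorphism, which vanishes on $\Delta(\ell^{j+1})$. Hence $M$ is a quotient of $L_i$ for some $i\le j$. Now $M$ is not a composition factor of $\kf_i$ for $i<j$, and it occurs exactly once in $\kf_j$, as a submodule. So $M\subset L_j$.
\end{proof}

In particular $L_1=\kf_1$. If $\ell\nmid n$, then $L_1=\gf=[\gf,\gf]$, and \eqref{eq:goal} follows from \eqref{eq:filt}.

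If $\ell\mid n$ is odd, then \eqref{eq:filt} shows that $L_j$ contains the $\mathfrak s_b$ and the $M_{b,b'}$ of depth at most $j$. This is all of $\kf_j$ when $n$ is even. When $n$ is odd and $M_{b,b'}$ has depth $i$, the space $L_{2i}$ also contains $[M_{b,b'},M_{b',b}]$. This bracket contains a block diagonal element, supported on $\pm b$ and $\pm b'$, with trace $1$ on $W_b$ and $-1$ on $W_{b'}$. Modulo the $\mathfrak s_b$, these elements with $2i\le j$ span $\kf_j\cap\mathfrak z$. This proves \eqref{eq:goal}.

\subsection{The prime $2$ in even rank}
Let $\ell=2$ and let $n$ be even. By \eqref{eq:filt} and Lemma \ref{lem:offdiag}, it suffices to prove \eqref{eq:goal} for $j=2$ and $j=3$.

\subsubsection{The case $j=2$}
The space $L_2$ contains the modules of depth $2$. It also contains $[\mathfrak s_b,\mathfrak s_b]=\mathfrak s_b$ and $[\mathfrak s_b,A_b]=A_b$. We must show that it maps onto $\bigoplus S_b/A_b$.

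View $\Sym^2W_b$ as the space of quadratic forms on $W_{-b}$. Polarization gives an exact sequence of $H_b$-modules
\begin{equation}\label{eq:sym}
0\to W_b^{(2)}\to\Sym^2W_b\to A_b\to0.
\end{equation}
It does not split. Indeed, $H_b$ contains a group $\SL_2(r')$ with $r'\ge4$ whose natural module is a direct summand of $W_b$. This is clear if $r>2$. If $r=2$, then $m\ge5$, and we use $\SL_2(4)\le\Sp_4(2)\le H_b$. A splitting would give this subgroup a nonzero invariant binary quadratic form, and it has none.

For $g\in\Delta(2)$, let $\kappa_b(g)\in\Sym^2W_b$ be the restriction to $W_{-b}$ of $(Q_b\circ g-Q_b)/4\bmod2$. This is the restriction of a cocycle on $K$, so $\kappa_b$ is an equivariant homomorphism. If $g=1+2X$, the polar form of $\kappa_b(g)$ is $\langle X_{b,-b}v,v'\rangle$. If $g=1+4X$, then $\kappa_b(g)(v)=\langle X_{b,-b}v,v\rangle$, which is the class of $X_{b,-b}$ in $S_b/A_b$.

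Together with the diagonal part of $(g-1)/2$, the $\kappa_b$ define a homomorphism
\[
\kappa\colon\Delta(2)\to\mathfrak m=\bigoplus\mathfrak s_b\oplus\bigoplus\Sym^2W_b.
\]
The $\F$-span of its image is a submodule that maps onto $\mathfrak m/\bigoplus W_b^{(2)}=\kf_1$. As \eqref{eq:sym} does not split, $\bigoplus W_b^{(2)}$ is the radical of $\mathfrak m$, so this span is $\mathfrak m$. The image lies in the $\F_2$-form $\mathfrak m^\sigma$, and hence equals it. The elements that $\kappa$ sends into $\bigoplus W_b^{(2)}$ are those of $\Delta(4)$. So $L_2$ maps onto $\bigoplus S_b/A_b$, as required.

\subsubsection{The case $j=3$}
It suffices to show that $X\mapsto(\tr X_{b,b})_b$ maps $L_3$ onto $\F^{B/\pm1}$, where $b$ runs over a set of representatives. For $g\in\Delta$, put
\[
\delta(g)=\big((\det g_{b,b}-1)/8\bmod2\big)_b\in\F^{B/\pm1}.
\]
By \eqref{eq:det16}, we have $\delta(gh)=\delta(g)+\delta(h)+\beta(g,h)$, and $\beta(g,h)=0$ if $g$ or $h$ lies in $\Delta(4)$. So $\delta$ restricts to a conjugation-invariant homomorphism on $\Delta(4)$. Moreover,
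\[
\delta([g,h])=\beta(g,h)-\beta(h,g)\qquad(g,h\in\Delta(2)).
\]
The right side extends to a bilinear map on $L_1=\kf_1$. On $A_b\times A_{-b}$ it is a perfect pairing with values in the $b$th coordinate. Hence $\delta(\Delta(4))$ spans $\F^{B/\pm1}$. Since $L_2$ has no trivial composition factor, $\delta(\Delta(8))$ spans it as well. Finally, $\delta(1+8X)=(\tr X_{b,b})_b$.

This proves \eqref{eq:goal} and Theorem \ref{thm:main}.\qed

\section{Proofs of Theorems \ref{thm:pp}, \ref{thm:adelic} and \ref{thm:minimal}}

\subsection{Rank a power of $\ell$ (Theorem \ref{thm:pp})}
Let $n=\ell^a$. Over $\mathbb C$, the ratio in \eqref{eq:H3} determines the triangle $(1,\xi,\xi')$ up to a direct similarity fixing $1$. Such a similarity also fixes the circumcentre $0$, so it is the identity. A failure of \eqref{eq:H3} therefore makes $p$ divide the norm of a nonzero number $(\xi_1-1)(\xi_2'-1)-(\xi_2-1)(\xi_1'-1)$. This number is a signed sum of six $n$th roots of unity, so $p\le6^{\varphi(n)}$. For $n\le3$, condition \eqref{eq:H3} is immediate.

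\subsubsection{The first layer}
Here $B=\F_p^\times\mu_n$ and $W_b$ is the Artin--Schreier character $\mathcal L_{\psi(by)}$. These characters are trivialized by the cover $y=v^q-v$, where $\F_q\supset B$. It has $p$-power degree and is totally ramified at $\infty$. Hence $\bar\rho(\pi_n)=\bar\rho(P)$, so that $\Gamma=\Gamma(\ell)\rho(I)$, and $\Gamma(\ell)$ is a pro-$\ell$ quotient of $\pi_1(\A^1\setminus\F_q)$. Since $\A^1$ has no nontrivial connected \'etale Galois cover of $\ell$-power degree, $\Gamma(\ell)$ is topologically generated by the conjugates of $u^n$.

Normalize $t$ so that $w$ is the image of an element with $t=1$. As $\det w=1$, we have $w^n=(-1)^{n-1}$. So $\bar w$ and $\bar u$ both generate Sylow $\ell$-subgroups of $\overline\Gamma$, and after conjugating $u$ we may assume that $\bar u=\bar w$.

We have $\Jc=\ell\Ec_0\oplus\bigoplus_{s\ne0}o(s)\Ec_s$ and $\Jc^2\subset\ell\Jc$. In particular $\widetilde K$ is a group, and $g\mapsto g-1$ is a homomorphism from $1+\Jc$ to $\Jc/\ell\Jc$. By Proposition \ref{prop:depth}(1), $\Gamma(\ell)\subset1+\Jc$, so $u\in w(1+\Jc)$. By \eqref{eq:binom}, each monomial of the polynomial $T^n-1-(T-1)^n$ takes a value in $\Jc$ at $T=w$. It follows that
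\[
u^n-1=u^n-1-(u-1)^n\equiv Z\pmod{\ell\Jc}.
\]
The group $\Gamma(\ell)$ acts trivially on $\Jc/\ell\Jc$, and $w$ commutes with $Z$. So the image of $\Gamma(\ell)$ in $\Jc/\ell\Jc$ is exactly $\Nc/\ell\Jc$. In particular $\Gamma(\ell)\subset\widetilde K$.

\subsubsection{The higher layers}
The lattice $\Lambda=\ell^{-1}\Jc$ is a ring. The algebra $\Lambda\otimes\F$ has a basis $e_{x,y}$ indexed by the positions with $x/y\in\mu_n$. The group $P$ acts on $e_{x,y}$ by the Artin--Schreier character with parameter $x-y$. The product $e_{x,y}e_{y,z}$ is a multiple of $e_{x,z}$, and it is nonzero exactly when $x/y$ or $y/z$ lies in $\mu_\ell$.

For $i\ge0$, let $\Gamma^i$ and $\widetilde K^i$ be the intersections of $\Gamma$ and $\widetilde K$ with $1+\ell^{i+1}\Lambda$. Let $N_i\subset\Lambda\otimes\F$ be the span of the $(g-1)/\ell^{i+1}$ with $g\in\Gamma^i$. It is stable under $P$, and its elements satisfy $X^*=-X$. As in \eqref{eq:filt}, we have $[N_0,N_0]\subset N_1\subset N_2\subset\cdots$.

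We claim that $N_1$ contains every $X$ with zero diagonal and $X^*=-X$. These elements are spanned by the $e_{x,z}-e_{x,z}^*$ with $z\ne\pm x$, together with the $e_{x,-x}$ if $\ell=2$. The space $N_0$ contains the $P$-isotypic components of $Z/\ell$. For $c\ne0$ they have the form
\[
X_c=\sum_{x-y=c}\alpha_{x,y}e_{x,y},
\]
where all the $\alpha_{x,y}$ are nonzero by \eqref{eq:binom}.

Given $z\ne\pm x$, choose $y\ne z$ such that $x/y$ has order $\ell$. By \eqref{eq:H3}, the triple $(x,y,z)$ is the only one in a coset of $\mu_n$ with successive differences $x-y$ and $y-z$. So $X_{x-y}X_{y-z}$ is a nonzero multiple of $e_{x,z}$. Its adjoint is $X_{y-z}X_{x-y}$. Thus $e_{x,z}-e_{x,z}^*\in[N_0,N_0]\subset N_1$.

If $\ell=2$ and $1+2X\in\Gamma^0$, squaring shows that $X+X^2\in N_1$. In $\Lambda\otimes\F$, the entry of $X^2$ at $(x,-x)$ is $(X_{x,x}+X_{-x,-x})X_{x,-x}=0$. So the projection of $N_1$ to the span of the $e_{x,-x}$ contains the projection of $N_0$. The latter is the whole span, since $X_{2x}$ projects to a nonzero multiple of $e_{x,-x}$. The diagonal can be separated using $P$, and the claim follows.

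\subsubsection{Conclusion}
By the last two steps, $P$ acts trivially on $\widetilde K^i/\Gamma^i\widetilde K^{i+1}$ for every $i\ge0$. Fixed points of the finite $p$-group $\rho(P)$ lift from quotients of pro-$\ell$ groups. By induction and compactness, we get
\[
\widetilde K=\Gamma(\ell)\cdot C_{\widetilde K}(\rho(P)).
\]
So $\rho(P)$ has the same conjugates under $\widetilde K$, under $\Gamma(\ell)$ and under $\Gamma$. They generate $\Delta$ by Lemma \ref{lem:normal}(2), and $\Delta$ and $w$ generate $\Gamma$.

Since $G(\ell n)\subset\widetilde K$, the group $\Gamma$ contains $[G(\ell n),\rho(P)]$. Thus $L_{a+1}(\Gamma)$ contains all root spaces of $\gf$ for the diagonal torus. Their brackets span the diagonal subalgebra, because $\SL_n$ and $\Sp_n$ are simply connected. So $L_j(\Gamma)=\gf$ for $j\ge2a+2$.\qed

\medskip
When $n=2$, we have $|\overline\Gamma|=2p$ and $Z=2(w-1)$. So $L_1(\Gamma)=N_0$ is spanned by the identity and the $p-1$ elements $e_{x,-x}$, and $L_2(\Gamma)=N_1=\gf$. Together with Theorems \ref{thm:main} and \ref{thm:adelic}(1), this gives Example \ref{ex:two}.

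\subsection{The adelic group (Theorem \ref{thm:adelic})}
(1) The image of $I_0$ in $\Gamma_\ell$ is a pro-$\ell$ group for each $\ell$. So the adelic image contains the element with component $u$ at $\ell$ and $1$ elsewhere. It maps onto $\Gamma_\ell$, so by Lemma \ref{lem:normal}(1) it contains the whole factor $\Gamma_\ell$. Being closed, it is the product.

(2) For fixed $n$, Theorem \ref{thm:main} or Theorem \ref{thm:pp} applies to all but finitely many pairs $(p,\ell)$. When one applies, $\Gamma_\ell=G_\ell$ if $\ell\nmid n$, and $\Gamma_\ell\supset G_\ell(\ell^2n^2)$ otherwise. It therefore suffices to show that $\Gamma_\ell$ is open for every pair.

A character that twists one $\Kc_{n,c}$ into another is trivial on $I_0$, hence trivial by Lemma \ref{lem:normal}(1). Katz's theorem, Proposition \ref{prop:katz}(3),(4) and the Goursat--Kolchin--Ribet criterion \cite[1.8.2]{K2} now show that $\Gamma_\ell$ is Zariski dense in the semisimple $\Q_\ell$-group underlying $G_\ell$. Its Lie algebra is thus an ideal. This ideal contains $\log u$, which is nonzero in every simple factor. So $\Gamma_\ell$ is open.

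(3) Theorem \ref{thm:main} applies to every $\ell$. Let $\ell\mid n$, so that $\overline\Gamma\ne\overline G$. The determinant of $I\cap\pi_d$ on $V_b$ is tame. It is therefore the same for all $b$ in a coset of $\mu_d$, and its $d$th power is trivial. As $R$ is unramified, it is trivial for odd $\ell$ and has values $\pm1$ for $\ell=2$. It follows that $\Gamma(\ell)=K(\ell)$ for odd $\ell$, and $\Gamma(4)=K(4)$ for $\ell=2$.

By \eqref{eq:goal}, the exponent of $\ell$ in the level is the least $j\ge1$ with $\kf_j=\gf$. This is $2a$ if $n$ is odd. If $n$ is even, it is $a$ for odd $\ell$ and $\max(a,3)$ for $\ell=2$.\qed

\subsection{Minimality (Theorem \ref{thm:minimal})}
For $M=\End(\overline\Kc_{n,c})$ we have $\Swan(M)\le(n^2-1)/n<n$, while $\dim M^\pi=1$ and $\dim M^{I_0}=n$. By Lemma \ref{lem:EP}, the restriction map
\begin{equation}\label{eq:rigid}
H^1(\pi,\End_\Oc\overline V)\to H^1(I_0,\End_\Oc\overline V)
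\end{equation}
is bijective.

Let $u'\in\Theta$ be the given unipotent element. Suppose that, modulo $\ell^j$, a conjugate $\rho^{(j)}$ of $\rho$ has image in $\Theta$ and sends $\gamma$ to $u'$. This holds for $j=1$. Apply Lemma \ref{lem:EP} to $\Theta(\ell^j)/\Theta(\ell^{j+1})$. The vanishing of $H^2$ lets us lift $\rho^{(j)}\bmod\ell^j$ to a homomorphism $\rho'\colon\pi\to\Theta/\Theta(\ell^{j+1})$. The surjectivity of restriction lets us arrange that $\rho'(h)=u'^{\,t(h)}$ for $h\in I_0$.

The elements $u'$ and $\rho^{(j)}(\gamma)$ are congruent modulo $\ell^j$. They have the same characteristic polynomial and a common cyclic vector, so they are conjugate by an element congruent to $1$ modulo $\ell^j$. By the injectivity of \eqref{eq:rigid}, the representations $\rho'$ and $\rho^{(j)}\bmod\ell^{j+1}$ are conjugate by such an element as well. This defines $\rho^{(j+1)}$. The products of the conjugating elements converge, and the limit conjugates $\Gamma$ into $\Theta$.\qed

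\section{Proof of Theorem \ref{thm:residual}}\label{s:residual}

Write $W=W_b$ and $H=H_b$, and let $u\in H$ now be the image of $\gamma$. The results of Sections 4.1 and 4.2, applied in rank $m$, give three facts.
\begin{enumerate}
\item[(i)] The conjugates of $u$ generate $H$. In particular, $H$ has no nontrivial character with values in $\F^\times$.
\item[(ii)] The group $P$ acts trivially on every $H$-module of dimension less than $m$, and on every $H$-set with at most $m$ elements, since the Swan conductor is less than $1$. Such an action factors through a cyclic $\ell$-group generated by $u$.
\item[(iii)] If an irreducible normal subgroup of $H$ preserves a nonzero bilinear form, then $m$ is even, $\ell$ is odd and the form is alternating. Indeed, $H$ preserves the form by (i), and Proposition \ref{prop:katz}(3),(4) applies.
\end{enumerate}
Neither $u$ nor $P$ acts by scalars. So $|H/Z(H)|$ is divisible by $p\ell$, and it has a prime factor larger than $2m+1$.

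\subsection{Reduction to a quasisimple normal subgroup}
The group $H$ is primitive. Indeed, by (ii), the number of summands in a system of imprimitivity is a power of $\ell$ dividing $m$.

\begin{lemma}\label{lem:tensor}
There is no decomposition $W=U_1\otimes\dots\otimes U_s$ with $s\ge2$ and all $\dim U_i\ge2$ whose factors are permuted by $H$.
\end{lemma}

\begin{proof}
By (ii), $H$ permutes the factors through $\langle u\rangle$. If the action is not transitive, then $u$ is a tensor product of two unipotent matrices of size at least $2$. Such a product has more than one Jordan block.

If the action is transitive, then $s$ is a power of $\ell$ and $m=e^s$ with $e=\dim U_1$. So $\ell<m$, and hence $p>m$. Also $(e,s)\ne(2,2)$ because $\ell\nmid m$, so $es<m$. On the Kummer cover of degree $s$, each projective representation $U_i$ lifts to $\SL(U_i)$, since an affine curve has no $H^2$ with finite coefficients. As $p\nmid e$, the breaks of the lift are at most $s/m$. Its Swan conductor is at most $es/m<1$, so it is tame. Then $P$ acts on $W$ by scalars, a contradiction.
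\end{proof}

By Clifford theory, every normal subgroup of $H$ is now scalar or irreducible. Consider the generalized Fitting subgroup of $H$. If it has no component, then $H$ normalizes an irreducible $s$-group of symplectic type, for some prime $s$. In that case $m=s^j$ and $|H/Z(H)|$ divides $s^{2j}|\Sp_{2j}(s)|$ (see \cite[\S4.6]{KL}). All prime factors of this number are at most $m+1$, which is impossible.

So $H$ has a component, and by Lemma \ref{lem:tensor} it has only one. This is an irreducible quasisimple normal subgroup $N$. With $S=N/Z(N)$, we have $H/Z(H)\le\Aut(S)$.

\subsection{Reduction to Lie type in characteristic $\ell$}
The following lemma depends on the classification of finite simple groups.

\begin{lemma}\label{lem:CFSG}
Let $S$ be a nonabelian finite simple group with an irreducible projective representation of degree $m\ge2$ over $\F$. Suppose that $|\Aut(S)|$ has a prime factor larger than $2m+1$. Then one of the following holds.
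\begin{enumerate}
\item $S=\mathbf X^\Phi/Z(\mathbf X^\Phi)$, where $\mathbf X$ is a simply connected simple algebraic group over $\F$ and $\Phi$ is a Steinberg endomorphism.
\item $S=J_1$, $\ell=11$, $m=7$, and the representation is orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails. We compare the order of $\Aut(S)$ with the lower bounds for $m$ in \cite[\S5.3]{KL}.

For the alternating group of degree $c$, we have $m\ge c-2$ if $c\ge9$ and $m\ge3$ if $c=7,8$. For $c=5,6$, no prime factor exceeds $5$.

For groups of Lie type in another characteristic, the bounds of Landazuri--Seitz (\cite{LS}, \cite[Table 5.3.A]{KL}) show that every prime factor is at most $2m+1$. Among the infinite families, the closest cases are $\mathrm{PSp}_{2j}(q)$ with $q$ odd and $j\ge1$, where $m\ge(q^j-1)/2$ and the primes are at most $q^j$, and $\mathrm{PSL}_j(q)$ with $j\ge3$, where $m\ge q^{j-1}-1$ and the primes are at most $(q^j-1)/(q-1)$. The exceptional entries of the table satisfy the same inequality. Here we treat $\mathrm{PSL}_3(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\mathrm{PSL}_2(7)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$. The Tits group has largest prime factor $13$, and its subgroups $\mathrm{PSL}_3(3)$ and $\mathrm{PSL}_2(25)$ force $m\ge8$.

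For the sporadic groups, \cite[Proposition 5.3.8]{KL} leaves only $J_1$, with the prime $19$ and $m\le8$. Its only such representation is the one in (2), by \cite{JLPW}.
\end{proof}

Case (2) is excluded by (iii).

\subsection{Groups of Lie type in characteristic $\ell$}
The exceptional part of the Schur multiplier of $S$ is an $\ell$-group, so $N$ is the image of a representation of $\mathbf X^\Phi$ on $W$.

If $\ell=2$, this representation is not self-dual, by (iii). So $\mathbf X$ has type $A_j$ with $j\ge2$, $D_j$ with $j$ odd, or $E_6$, and its nontrivial graph automorphism sends each irreducible module to its dual. If $\ell$ is odd, then (iii) excludes $G_2$ and $D_4$, all of whose irreducible modules are orthogonal. In either case $\mathbf X$ has no special isogeny and no triality. Thus $\Phi=\tau_0\phi^h$, where $\phi$ is the $\ell$-power Frobenius and $\tau_0$ is a graph automorphism with $\tau_0^2=1$.

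By Steinberg's theorem \cite{St}, $W=\bigotimes_{0\le i<h}\mathrm L(\omega_i)^{(\ell^i)}$ for unique restricted weights $\omega_i$. Every automorphism of $S$ is the product of an inner-diagonal automorphism and some $\tau\phi^i$, where $0\le i<h$ and $\tau$ is a graph automorphism of $\mathbf X$. These automorphisms respect Steinberg factorizations. So $H$ permutes the nontrivial factors of $W$, and by Lemma \ref{lem:tensor} there is only one. After a Frobenius twist, $W=\mathrm L(\omega)$ with $\omega$ restricted.

The automorphism induced by $u$ fixes this module. It therefore has $i=0$ and $\tau\omega=\omega$. If $\tau\ne1$, then $\ell=2$ and $\mathrm L(\omega)$ is self-dual, which was excluded. So $u$ induces an inner-diagonal automorphism of $\ell$-power order, which must be inner. It follows that $u\in N$, and $H=N$ by (i).

We now apply Suprunenko's theorem (\cite[Theorem 1.9]{Su}; see also \cite[Table 1]{MT}). It lists, up to twists and duals, the irreducible representations of simple algebraic groups in which some unipotent element has a single Jordan block:
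\begin{itemize}
\item the natural representations of $\SL_m$, of $\Sp_m$, and of $\mathrm{SO}_m$ with $m$ odd;
\item the representation of $G_2$ of dimension $7$, or $6$ if $\ell=2$;
\item the representation $\Sym^{m-1}$ of $\SL_2$, with $m\le\ell$.
\end{itemize}
For $m$ odd, (iii) leaves only $\SL_m$. For $m$ even, $W$ is symplectic, which leaves $\Sp_m$ and $\Sym^{m-1}$. In the latter case $H\cong\SL_2(\ell^h)$ has a faithful module of dimension $2$, and (ii) forces $m=2$.

So $H$ is $\Sp_m(\ell^h)$, $\SL_m(\ell^h)$ or $\SU_m(\ell^h)$. In each case, $h$ is the least positive integer such that $W^{(\ell^h)}$ is isomorphic to $W$ or its dual. For $m$ odd, the dual occurs exactly in the unitary case. Since $W_b^{(\ell)}\cong W_{\ell^mb}$ and $W_b^\vee\cong W_{\eps b}$, Proposition \ref{prop:katz}(4) gives $h=f$ and the stated type.

\subsection{Independence of translates}
The groups $H_{b_i}$ are perfect, so by Ribet's lemma \cite[5.2.2]{Ri} it suffices to treat two of them. Suppose that $\pi$ does not map onto $H_b\times H_{b'}$. By Goursat's lemma, the two projective representations differ by an automorphism of $S$. Hence $W_{b'}$ is the tensor product of a character with a Frobenius twist of $W_b$ or of its dual. In other words, $W_{b'}\cong W_{b''}\otimes\chi$ with $b''\in bC$. The character $\chi$ has break at most $1/m$, so it is tame. It is trivial on $I_0$, so it is trivial. Proposition \ref{prop:katz}(4) now gives $b'=b''\in bC$.\qed

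\end{document}
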